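\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{numbered}[1]
{\par\bigskip\refstepcounter{theorem}\noindent{\bf #1 \thetheorem.}}{\par\bigskip}
\newenvironment{definition}{\begin{numbered}{Definition}}{\end{numbered}}
\newenvironment{remark}{\begin{numbered}{Remark}}{\end{numbered}}
\newenvironment{example}{\begin{numbered}{Example}}{\end{numbered}}
\newenvironment{proof}[1][Proof:]{\par\medskip\noindent{\bf #1}}{\hfill$\Box$\par\bigskip}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\J}{\overline{\mathcal J}}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Sph}{\mathbb S}
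\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\inp}{in}

\begin{document}
\begin{center}
{\bf\Large Iterated Monoidal Categories and\\[3pt] $E_n$ Operads of Least Dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Introduction}

The little $n$-cubes operad $\mathcal C_n$ governs the multiplications on an $n$-fold loop space \cite{BV,May}, and much work has gone into replacing it by something finite. Balteanu, Fiedorowicz, Schw\"anzl and Vogt \cite{BFSV} found an algebraic replacement, the operad of finite posets $\M_n$ whose algebras are the $n$-fold monoidal categories. Their main theorem says that $\M_n$ is equivalent to $\mathcal C_n$, and that it contains, as an equivalent preoperad, a version $\J_n$ of Milgram's permutohedral model \cite{Mi}. Schlichtkrull \cite{Sch} observed that a cofibrancy condition in the original proof fails. He gave a complete proof, and extended the theorem to all full subpreoperads of the extended complete graph operad which contain $\J_n$.

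The two models in this theorem have opposite defects. The space $\J_n(k)$ has dimension only $(n-1)(k-1)$, but $\J_n$ is not closed under composition. An operad structure proposed for Milgram's model in \cite{Be} was refuted by Brinkmeier \cite{Br}. The operad $\M_n$ has dimension $(n-1)\binom k2$ in arity $k$. The same quadratic growth occurs in the operads of Berger \cite{Be} and Smith \cite{Smi} and in all the operads covered by Schlichtkrull's theorem (see \cite{BM} for a survey). The Fulton--MacPherson operad \cite{GJ} has dimension $n(k-1)-1$, but it is defined geometrically. The combinatorial descriptions of it by Salvatore \cite{Sal} and Bottman \cite{Bo} concern $n=2$ and omit the nullary operation. How small can an operad between $\J_n$ and $\M_n$ be?

We answer this question for all $n\ge2$. Our main result is that there is an explicit simplicial {\it suboperad\/} $\T_n$ of the nerve of $\M_n$, with equivalences
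$$\J_n\subset\T_n\subset\M_n\qquad\mbox{and}\qquad\dim\T_n(k)=n(k-1)-1\quad(k\ge2).$$
Thus the theorem of \cite{BFSV} holds with an operad of linear dimension, which retains the $n$ strictly associative multiplications, their strict unit and the whole Milgram preoperad. From $\T_n$ we also obtain an operad of finite posets of the same dimension. We then prove that no topological $E_n$ operad has smaller dimension in any arity. Operads are meant in May's sense, and no finiteness, compactness or cofibrancy is assumed. In particular the unary operations may form any contractible monoid.

The operad $\T_n$ comes from a sorting procedure. An object of $\M_n$ can be described by a list of colored cuts, and moving cuts of high color toward the front produces a chain of morphisms. We allow only a restricted kind of sorting, with one parameter for each gap in the list. The lower bound rests on an alternative for topological monoids: either the unary operations can be removed by an idempotent, or they contribute $k$ dimensions of their own.

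\section{Words and Sieves}

In this section we recall what we need about $\M_n$ and introduce the sorting procedure. Throughout, $n\ge2$ and
$$d(k)=n(k-1)-1.$$
We index operads by finite sets and use one symbol for a poset, its nerve and the realization of its nerve. As in \cite{May}, an operad $\OO$ has exactly one nullary operation $0$. Substituting it gives restriction maps $\OO(S)\to\OO(S')$ for $S'\subset S$. An {\it equivalence\/} is a map which is a weak homotopy equivalence in each arity. An {\it $E_n$ operad\/} is an operad joined to $\mathcal C_n$ by a chain of equivalences. We take its spaces to be Hausdorff and of the equivariant homotopy type of $\Sigma_k$-CW complexes, which is automatic for simplicial and categorical operads.

The objects of $\M_n(S)$ are the expressions in associative operations $\Box_1,\dots,\Box_n$ that use each element of $S$ once. The restriction of an object $A$ to a pair $\{a,b\}$ is $a\Box_i b$ or $b\Box_i a$ for some $i$. We call this the {\it relation\/} of the pair in $A$, and $i$ its {\it color}. By the coherence theorem \cite[Theorem 3.6]{BFSV}, $\M_n(S)$ is a poset, in which $A\le B$ if and only if every pair has either the same relation in $A$ and $B$ or a strictly larger color in $B$. In particular an object is determined by its relations.

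The full subposet $\J_n(S)$ consists of the expressions which need no parentheses when $\Box_{i+1}$ binds more tightly than $\Box_i$ for all $i$. We use the following result as an input.

\begin{theorem}[{\cite[Theorem 3.14]{BFSV}, \cite{Sch}}]\label{old}
$\M_n$ is an $E_n$ operad, and $\J_n\subset\M_n$ is an equivalence of preoperads.
\end{theorem}

\begin{definition}
A {\it cut\/} of $S$ is a function $v:S\to\mathbb R$ together with a color in $\{1,\dots,n\}$. It {\it separates\/} $a$ and $b$ if $v(a)\ne v(b)$. A {\it word\/} on $S$ is a nonempty finite sequence of cuts, its {\it letters}, such that every pair is separated by some letter.

The {\it value\/} $[w]\in\M_n(S)$ of a word is the object in which each pair is decided by the first letter separating it: if that letter is $v$, has color $i$ and satisfies $v(a)<v(b)$, then the relation is $a\Box_i b$.
\end{definition}

Such an object exists by induction on the length of $w$. If the first letter has color $i$, restrict the rest of the word to its level sets and take the $\Box_i$-product of the resulting values. Conversely every object is a value. For $A'\Box_iA''$, take a cut of color $i$ which is $0$ on $A'$ and $1$ on $A''$, followed by words for $A'$ and $A''$ with their letters extended by zero. This is a colored form of the product of faces in the braid arrangement (cf.\ \cite{Brown}).

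\begin{definition}
Let $w$ be a word with $N$ letters, of colors $c_1,\dots,c_N$. A {\it sieve\/} on $w$ is a sequence $g\in\{1,\dots,n\}^{N-1}$. We call $g_p$ the {\it level\/} of the gap between the letters $p$ and $p+1$. For $p<q$, the letter $q$ {\it overtakes\/} the letter $p$ if
$$c_p<\min(c_q,g_p,g_{p+1},\dots,g_{q-1}).$$
The {\it sifted word\/} $w^g$ is the rearrangement of $w$ in which exactly these pairs of letters have changed order.
\end{definition}

Thus a letter falls through the gaps whose level exceeds its color. Letters of equal color keep their order, and nothing crosses a gap of level $1$.

\begin{lemma}\label{sift}
The word $w^g$ is well defined, and $g\le g'$ implies $[w^g]\le[w^{g'}]$.
\end{lemma}

\begin{proof}
We must check that no three letters $p<q<r$ are put in a cyclic order. If $q$ overtakes $p$ and $r$ overtakes $q$, then $c_p<c_q<c_r$ and all gaps between $p$ and $r$ have level greater than $c_p$. So $r$ overtakes $p$. Conversely, suppose $r$ overtakes $p$. If $c_p<c_q$ then $q$ overtakes $p$, and otherwise $r$ overtakes $q$. This excludes both cyclic orders.

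Let $p$ and $q$ be the first letters separating a given pair in $w^g$ and $w^{g'}$ respectively. Raising the sieve only adds overtakings. So either $p=q$, or $q$ overtakes $p$ under $g'$ and then $c_q>c_p$. The coherence theorem now gives the inequality.
\end{proof}

\begin{example}
Let $n=2$ and write cuts as ordered partitions, with the color as a subscript. For $w=(12|3)_1\,(1|23)_1\,(1|23)_2\,(12|3)_2$, the sieves $(1,1,1)$, $(1,2,1)$, $(2,2,1)$, $(2,2,2)$ give the chain
$$1\Box_12\Box_13\ <\ (1\Box_22)\Box_13\ <\ 1\Box_2(2\Box_13)\ <\ 1\Box_22\Box_23.$$
\end{example}

\section{The Sieve Operad: Statement of Main Results}

In this section we define $\T_n$, check that it is an operad of the stated size, and formulate the results proved in the rest of the paper.

\begin{definition}
Let $G$ be the simplicial path $1\to2\to\dots\to n$. An $r$-simplex of $G^{N-1}$ is a sequence of sieves
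$$g^0\le g^1\le\dots\le g^r\le g^0+(1,\dots,1).$$
By Lemma \ref{sift}, a word $w$ with $N$ letters defines a simplicial map $e_w:G^{N-1}\to\M_n(S)$, given on vertices by $g\mapsto[w^g]$. We let $\T_n(S)$ be the union of the images of the $e_w$ over all words on $S$, and call $\T_n$ the {\it sieve operad}.
\end{definition}

\begin{proposition}\label{operad}
$\T_n$ is a simplicial suboperad of $\M_n$ which contains all the vertices, and $\dim\T_n(k)\le d(k)$ for $k\ge2$.
\end{proposition}

\begin{proof}
The definition is invariant under relabelling. Every object is the value of a word, and the sieve $(1,\dots,1)$ does not change a word, so all vertices occur.

Let $w$ and $w'$ be words on $S$ and $S'$, let $a\in S$, and put $S''=(S-a)\amalg S'$. Pull back the letters of $w$ along the map $S''\to S$ which sends $S'$ to $a$. Follow them by the letters of $w'$, extended by zero, and call the result $w''$. The first part of $w''$ separates exactly the pairs not contained in $S'$. Since nothing crosses a gap of level $1$,
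$$e_w(g)\circ_a e_{w'}(g')=e_{w''}(g,1,g')$$
for simplices $g,g'$ of equal degree. This includes the case $S'=\emptyset$, so $\T_n$ is a suboperad.

Call a letter {\it superfluous\/} if each pair it separates is also separated by an earlier letter of the same color. Such a letter never decides a pair in any $w^g$. Delete it, and give the merged gap the minimum of the two adjacent levels (at an end of the word, drop the gap). This does not affect the overtakings among the other letters. Since $\min:G\times G\to G$ is simplicial, $e_w$ factors through the map belonging to the shorter word.

It therefore suffices to use words without superfluous letters. In such a word the letters of one color successively and strictly refine a partition of $S$, so there are at most $k-1$ of them. Hence $N\le n(k-1)$, and $\dim G^{N-1}=N-1\le d(k)$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
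The suboperad $\T_n$ contains the nerve of the Milgram preoperad, and both inclusions
$$\J_n\subset\T_n\subset\M_n$$
are equivalences. Thus $\T_n$ is a finite simplicial $E_n$ operad. For $k\ge2$ the dimension of $\T_n(k)$ is $n(k-1)-1$.
\end{theorem}

\begin{remark}
The dimension of $\M_n(k)$ is $(n-1)\binom k2$. No chain is longer, since the sum of the colors of all pairs increases along it. To attain this length, pass from $1\Box_i\cdots\Box_ik$ to $1\Box_{i+1}\cdots\Box_{i+1}k$ one pair at a time. First run through the objects
$$1\Box_i\cdots\Box_i(j-1)\Box_i\bigl((j\Box_i\cdots\Box_i(k-1))\Box_{i+1}k\bigr),\qquad j=k-1,\dots,1,$$
and then use induction on $k$. So $\T_n(k)$ has strictly smaller dimension than $\M_n(k)$ for all $k\ge3$, except when $(n,k)=(2,3)$.
\end{remark}

The same dimension can be reached by an operad in categories.

\begin{theorem}\label{posets}
There is an operad of finite posets $\PP_n$ and an equivalence of categorical operads $\PP_n\to\M_n$ such that $\dim\PP_n(k)=n(k-1)-1$ for $k\ge2$.
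\end{theorem}

Both theorems are best possible.

\begin{theorem}\label{lower}
Let $\OO$ be any $E_n$ operad and let $k\ge2$. Then $\OO(k)$ contains a compact subspace of covering dimension at least $n(k-1)-1$. Unless $\OO(1)$ has an idempotent $e$ with $e\OO(1)e=\{e\}$, it contains one of dimension at least $n(k-1)+1$.
\end{theorem}

Since $(n-1)(k-1)<d(k)$ for $k\ge3$, we obtain a general form of Brinkmeier's negative result \cite{Br}.

\begin{corollary}
Neither the spaces $\J_n(k)$ nor Milgram's original spaces form an $E_n$ operad, for any choice of composition and restriction maps.
\end{corollary}

\section{The Contractibility Theorem for the Sieve Operad}

The object of this section is to prove that $\T_n\subset\M_n$ is an equivalence. Fix $S$ and $A\in\M_n(S)$, and let $T_A\subset\T_n(S)$ be the subcomplex of chains all of whose terms are $\le A$.

\begin{theorem}\label{contractible}
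The complex $T_A$ is contractible.
\end{theorem}

The idea is to move a word for $A$ from the back to the front of any given word. A simplex of $T_A$ is represented by many words, so we have to interleave several words at once. We make repeated use of the following case of Smale's Vietoris theorem \cite{Sma}: {\it a piecewise linear map of compact polyhedra with contractible point inverses is a homotopy equivalence.}

\begin{definition}
Let $(w_j)_{j\in I}$ be a finite nonempty family of words on $S$. Let $L_j$ be the set of the $N_j$ letters of $w_j$, and let $L$ be the disjoint union of the $L_j$. We denote by $\Pi_I$ the poset of those ordered partitions of $L$ in which the letters of each $w_j$ occupy a weakly increasing sequence of blocks. Here $\pi'\le\pi$ if $\pi$ is obtained from $\pi'$ by merging adjacent blocks. Restricting partitions gives a map
$$\rho_I:\Pi_I\longrightarrow\prod_{j\in I}\Pi_{\{j\}}.$$
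\end{definition}

\begin{lemma}\label{fibers}
The realization of $\rho_I$ has contractible point inverses.
\end{lemma}

\begin{proof}
Write $\rho=\rho_I$. For $b\le\rho(\pi)$ put $F(b,\pi)=\{\pi'\le\pi\mid\rho(\pi')=b\}$. We first show that this poset is contractible.

A vector $x\in\mathbb R^L$ orders $L$ into level sets. In this way ordered partitions index the open cones of the braid arrangement. The union of the cones indexed by $F(b,\pi)$ consists of the $x$ which induce $b_j$ on each $L_j$ and satisfy $x_p<x_q$ whenever the block of $p$ precedes that of $q$ in $\pi$. This set is convex. It is nonempty, since it contains $x+\varepsilon y$ for small $\varepsilon>0$ if $x$ induces $\pi$ and $y$ induces $b_j$ on each $L_j$. A union of open cones deformation retracts, by barycentric subdivision, onto the nerve of their poset. Hence $F(b,\pi)$ is contractible.

For a chain $b_0<\dots<b_r\le\rho(\pi)$, let $Z(b_0,\dots,b_r;\pi)$ be the polyhedron of tuples $(y_0,\dots,y_r)$ with $y_s\in F(b_s,\pi)$ such that every vertex of the carrier of $y_s$ is below every vertex of the carrier of $y_{s+1}$. Project it to the last coordinate. For $r\ge1$ the inverse image of $y_r$ is $Z(b_0,\dots,b_{r-1};\pi')$, where $\pi'$ is the least vertex of the carrier of $y_r$. By induction on $r$ and the Vietoris theorem, all these polyhedra are contractible.

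Finally, the points over an interior point $\sum t_sb_s$ of the simplex $b_0<\dots<b_r$ are the points $\sum t_sy_s$ with $(y_s)\in Z(b_0,\dots,b_r;\pi)$, where $\pi$ is the partition with one block.
\end{proof}

Let $O_I$ be the $(n-1)$-fold edgewise subdivision of the nerve of $\Pi_I$. Its vertices are the chains $\pi^{n-1}\le\dots\le\pi^1$, and its $r$-simplices are the chains
$$\pi^{n-1}_0\le\dots\le\pi^{n-1}_r\le\pi^{n-2}_0\le\dots\le\pi^{n-2}_r\le\dots\le\pi^1_0\le\dots\le\pi^1_r.$$
Edgewise subdivision commutes with products and preserves realizations up to natural homeomorphism \cite[\S1]{BHM}. For a single word we have $\Pi_{\{j\}}=\{0<1\}^{N_j-1}$, and hence $O_{\{j\}}=G^{N_j-1}$. Explicitly, a gap has level greater than $i$ exactly when the two letters next to it share a block of $\pi^i$. We obtain simplicial maps
$$\rho_I:O_I\longrightarrow\prod_{j\in I}G^{N_j-1},$$
which have contractible point inverses by Lemma \ref{fibers}.

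We now choose the words. Let $\sigma_1,\dots,\sigma_m$ be all the nondegenerate simplices of $T_A$. For each $j\ge1$ choose a word $w_j$ and a simplex $X_j\subset G^{N_j-1}$ which $e_{w_j}$ maps isomorphically onto $\sigma_j$. Choose also a word $w_0$ with value $A$, and let $X_0$ be its sieve $(1,\dots,1)$.

Call a nonempty set $I\subset\{0,\dots,m\}$ {\it admissible\/} if the $\sigma_j$ with $j\in I-\{0\}$ have a common vertex. Their intersection is then a simplex $\sigma_I$; for $I=\{0\}$ we take $\sigma_I$ to be a point. Let $X_I$ be the diagonal copy of $\sigma_I$ in $\prod_{j\in I}X_j$, and put $Y_I=\rho_I^{-1}(X_I)$.

\begin{lemma}\label{evaluate}
For admissible $I$, sifting defines a simplicial map $\epsilon_I:Y_I\to T_A$. If $0\notin I$, it is the composite $Y_I\to X_I\cong\sigma_I\subset T_A$.
\end{lemma}

\begin{proof}
Take a vertex $\pi^{n-1}\le\dots\le\pi^1$ of $Y_I$. Choose a shuffle $w$ of the words $w_j$ which lists the blocks of $\pi^{n-1}$ in order. Then the vertex determines a sieve $g$ on $w$, and we send it to $[w^g]$.

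We check that this is independent of the shuffle. If two letters have colors $c_p<c_q$, then $q$ precedes $p$ in $w^g$ exactly when, in $\pi^{c_p}$, the block of $q$ equals or precedes that of $p$. So the order of letters of different colors does not depend on the shuffle. Therefore neither does the color of any pair in $[w^g]$.

The same description shows that $w^g$ restricts on $L_j$ to the sifted word of $w_j$. The latter has value $A$ for $j=0$, and has a common value $B\le A$ for all other $j\in I$. Hence every pair has in $[w^g]$ either its relation in $A$ or its relation in $B$. When these two relations have the same color they coincide, because $B\le A$. So the colors determine the relations, and $[w^g]$ is well defined. Moreover $[w^g]\le A$, with $[w^g]=B$ if $0\notin I$.

Given a simplex of $Y_I$, a shuffle $w$ chosen for its finest partition $\pi_0^{n-1}$ serves for all its vertices. The image of the simplex therefore lies in the image of $e_w$, and so in $T_A$.
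\end{proof}

\begin{proof}[Proof of Theorem \ref{contractible}.]
The admissible sets form a simplicial complex $\mathcal K$, which is a cone with apex $0$. For a flag $\alpha=(I_0\subsetneq\dots\subsetneq I_q)$ of admissible sets, let $Y_\alpha\subset Y_{I_q}$ be the following subcomplex. In every partition, the letters of the words in $I_0$ must lie in strictly earlier blocks than those of the words in $I_1-I_0$, these in strictly earlier blocks than those of the words in $I_2-I_1$, and so on. Equivalently, $Y_\alpha$ is the inverse image of the simplex $X_{I_q}$ under
$$\rho_{I_0}\times\rho_{I_1-I_0}\times\dots\times\rho_{I_q-I_{q-1}}.$$
By Lemma \ref{fibers} and the Vietoris theorem, $Y_\alpha$ is contractible.

For a subflag $\beta\subset\alpha$, forgetting the words outside the largest member of $\beta$ gives a map $Y_\alpha\to Y_\beta$, and these maps form a diagram. They commute with the maps $\epsilon$ to $T_A$. Indeed, on $Y_\alpha$ the letters of the words in $I_0$ stay in front after sifting and already separate all pairs, and they are never forgotten. We thus get a map
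$$\epsilon:H=\hocolim_\alpha Y_\alpha\longrightarrow T_A.$$
Since all $Y_\alpha$ are contractible, $H\simeq\mathcal K$ is contractible.

Let $H'\subset H$ be the homotopy colimit over the flags not involving $0$. By Lemma \ref{evaluate} the restriction of $\epsilon$ to $H'$ factors as
$$H'\longrightarrow\hocolim_\alpha\sigma_{\max\alpha}\longrightarrow T_A.$$
The first map is an equivalence, as both diagrams consist of contractible spaces. Under the second, the inverse image of a point $x$ is a subdivision of the simplex with vertex set $\{j\ge1\mid x\in\sigma_j\}$. So it is an equivalence too. An equivalence $H'\to T_A$ thus factors through the contractible space $H$, and the theorem follows.
\end{proof}

\begin{corollary}\label{equivalence}
The inclusion $\T_n(S)\subset\M_n(S)$ is a homotopy equivalence.
\end{corollary}

\begin{proof}
We show by induction on the size of a downward closed set $D\subset\M_n(S)$ that $\T_n(S)\cap D\subset D$ is an equivalence. The empty case is trivial. If $D$ has a largest element, both complexes are contractible by Theorem \ref{contractible}. Otherwise pick a maximal element $A$. The nerve of $D$ is the union of the nerves of the smaller sets $D-\{A\}$ and $\{B\mid B\le A\}$, which meet in $\{B\mid B<A\}$. Now apply the gluing lemma.
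\end{proof}

\section{The Milgram Preoperad}

In this section we realize every chain in the Milgram preoperad by sifting, and deduce the main theorem.

\begin{proposition}\label{milgram}
Every chain $A_0\le\dots\le A_r$ in $\J_n(S)$ is a simplex of $\T_n(S)$.
\end{proposition}

\begin{proof}
Write $A_t$ without parentheses. The color of a pair is then the least index of a symbol between its two elements. Let $v_{i,t}$ be the cut of color $i$ which assigns to $a\in S$ the number of symbols $\Box_j$ with $j\le i$ to the left of $a$. It separates exactly the pairs of color $\le i$ in $A_t$, and $v_{i,t}(a)<v_{i,t}(b)$ if $a\Box_ib$ in $A_t$. Consider the word
$$w=v_{1,r}\cdots v_{1,0}\ \ v_{2,r}\cdots v_{2,0}\ \ \cdots\ \ v_{n,r}\cdots v_{n,0}.$$
For $0\le s\le r$, call $v_{i,t}$ {\it active at $s$\/} if $t\ge s$ or $i=n$. Let $g^s$ give the gap after $v_{i,t}$ level $i$ if this letter is active at $s$, and level $i+1$ otherwise. Then $(g^0,\dots,g^r)$ is a simplex of $G^{N-1}$.

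Under $g^s$ an active letter is never overtaken. An inactive letter of color $i$ is followed only by gaps of level greater than $i$, so it is overtaken by all letters of larger color. These include all the active letters after it. Hence $w^{g^s}$ begins with the active letters in their original order.

Suppose $a\Box_ib$ in $A_s$. The pair has color at least $i$ in every $A_t$ with $t\ge s$, so no active letter of color less than $i$ separates it. The first active letter that does so is $v_{i,t}$, where $t\ge s$ is the largest index for which the pair has color $i$ in $A_t$. Since $A_s\le A_t$, we have $a\Box_ib$ in $A_t$. Therefore $[w^{g^s}]=A_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.]
By Proposition \ref{operad} and Corollary \ref{equivalence}, $\T_n\subset\M_n$ is an equivalence of operads. By Proposition \ref{milgram} and Theorem \ref{old}, $\J_n\subset\T_n$ is an equivalence of preoperads and $\T_n$ is an $E_n$ operad. Proposition \ref{operad} bounds the dimension from above. The reverse inequality is Theorem \ref{lower}, which is proved independently in Section 6.
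\end{proof}

\section{An Operad of Finite Posets}

Barycentric subdivision does not preserve products, so the face posets of $\T_n$ do not themselves form an operad. In this section we repair this with a poset version of the $W$-construction of Boardman and Vogt \cite{BV}, which costs no dimension.

\begin{definition}\label{nest}
A {\it nest\/} on $S$ is a family $\N$ of subsets $B$ with $2\le|B|<|S|$, any two of which are disjoint or comparable. For $|S|\ge2$ we regard it as a rooted tree with leaves $S$ and vertices $\N\cup\{S\}$. The set $\inp(B)$ of inputs of a vertex consists of the maximal sets among the members of $\N$ and the singletons properly contained in $B$. We have
$$|\inp(B)|\ge2,\qquad\sum_B(|\inp(B)|-1)=|S|-1.$$
\end{definition}

Composition along this tree is an order embedding $\prod_B\M_n(\inp(B))\to\M_n(S)$, since the factors can be recovered by restriction.

\begin{definition}
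For $|S|\ge2$, an element of $\PP_n(S)$ is a pair $(\N,Q)$. Here $\N$ is a nest, and $Q\subset\M_n(S)$ is the image of a product $\prod_B\sigma_B$ of nonempty chains, with each $\sigma_B$ a simplex of $\T_n(\inp(B))$. The order is inclusion in both coordinates. For $|S|\le1$ the only element is $(\emptyset,\M_n(S))$.

For $a\in S$ and $S''=(S-a)\amalg S'$ we put
$$(\N,Q)\circ_a(\N',Q')=(\N'',\{x\circ_ay\mid x\in Q,\ y\in Q'\}).$$
The nest $\N''$ consists of $S'$, the members of $\N'$, and the preimages of the members of $\N$ under $S''\to S$. We discard $S''$ itself and sets with fewer than two elements.
\end{definition}

\begin{proof}[Proof of Theorem \ref{posets}.]
If $S'\ne\emptyset$, composition grafts the two decorated trees. If $S'=\emptyset$, it restricts one chain $\sigma_B$, which remains a simplex of $\T_n$, and removes the vertex $B$ if only one input is left. So composition is well defined. It is order preserving, and it satisfies the operad axioms in each coordinate. The rule $(\N,Q)\mapsto\max Q$ is a map of operads of posets $\PP_n\to\M_n$.

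Let $\mathcal F$ be the face poset of $\T_n(S)$, embedded in $\PP_n(S)$ by $\sigma\mapsto(\emptyset,\sigma)$. Since $\T_n$ is a suboperad, every chain in a set $Q$ as above is a simplex of $\T_n(S)$. So the part of $\mathcal F$ below $(\N,Q)$ is the barycentric subdivision of $Q$, which is contractible. By Quillen's Theorem A \cite{Q}, $\mathcal F\subset\PP_n(S)$ is an equivalence. The composite $\mathcal F\to\M_n(S)$ is the last vertex map to $\T_n(S)$ followed by the inclusion. It is an equivalence by Corollary \ref{equivalence}, and hence so is $\PP_n(S)\to\M_n(S)$.

The number $|\N|+\dim Q=|\N|+\sum_B\dim\sigma_B$ increases strictly along chains in $\PP_n(k)$. By Proposition \ref{operad} it is at most
$$|\N|+\sum_B\bigl(n(|\inp(B)|-1)-1\bigr)=n(k-1)-1.$$
Equality of dimensions follows from Theorem \ref{lower}.
\end{proof}

\section{The Lower Bound}

In this section we prove Theorem \ref{lower}. We first treat operads with a single unary operation and then analyze the monoid of unary operations. Coefficients are in $\mathbb F_2$, and $\Sph=S^{n-1}$. We use only the following properties of an $E_n$ operad $\OO$.
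\begin{enumerate}
\item[(a)] The monoid $M=\OO(1)$ is contractible.
\item[(b)] There is a homotopy equivalence $\phi:\OO(2)\to\Sph$ which takes the transposition to the antipodal map.
\item[(c)] $H_q(\OO(j))=0$ for $q>(n-1)(j-1)$. The generator $\lambda\in H_{n-1}(\OO(2))$ satisfies the Jacobi identity: its three composites with itself in arity $3$ have sum zero.
\end{enumerate}
Property (c) is due to F.~Cohen \cite{Co}. For (b), the Borel construction of $\OO(2)$ is equivalent over $B\Sigma_2$ to $\mathbb RP^{n-1}$. This rules out a fixed point, which would give a section. So $\OO(2)$ has the homotopy type of a free $\Sigma_2$-complex, and the equivalence lifts to the double covers.

Put $S=\{1,\dots,k\}$. For $a\ne b$ let $\theta_{ab}:\OO(k)\to\Sph$ be restriction to the ordered pair $(a,b)$ followed by $\phi$, so that $\theta_{ba}=-\theta_{ab}$. Let
$$h=(\theta_{12},\dots,\theta_{1k}):\OO(k)\to\Sph^{k-1},\qquad\gamma(x_2,\dots,x_k)=x_k\circ_1\cdots\circ_1x_2,$$
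where $x_j\in\OO(2)$. The restriction of $\gamma(x_2,\dots,x_k)$ to $(1,j)$ is $x_j$ composed with unary operations. Hence (a) gives
\begin{equation}\label{comb}
h\gamma\simeq\phi\times\dots\times\phi.
\end{equation}

\begin{proposition}\label{reduced}
Suppose $\OO$ satisfies {\rm(b)} and {\rm(c)} and $\OO(1)$ is a point. Then $\OO(k)$ has a compact subspace of dimension at least $d(k)$.
\end{proposition}

\begin{proof}
We construct chains that imitate the fundamental chains of the Fulton--MacPherson spaces (cf.\ \cite{GJ}), and show that the top one is essential. Singular chains on $\OO$ form an operad by means of the shuffle map. For each collection $\A$ of at least two disjoint nonempty subsets of $S$, we choose a chain $l_\A$ of degree $d(|\A|)$ on $\OO(\A)$ with
\begin{equation}\label{linf}
\partial l_\A=\sum_{\B\subsetneq\A,\ |\B|\ge2}l_{\A/\B}\circ l_\B.
\end{equation}
Here $\A/\B$ is obtained by merging the members of $\B$, and the composition is at the merged member.

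For $|\A|=2$ take a cycle representing $\lambda$, and proceed by induction on $j=|\A|$. The right side of (\ref{linf}) is a cycle, because the terms of its boundary cancel in pairs. For $j=3$ it bounds by the Jacobi identity. For $j\ge4$ it bounds by (c), since its degree $n(j-1)-2$ exceeds $(n-1)(j-1)$.

For a nest $\N$ on $S$ (Definition \ref{nest}) let $l(\N)$ be the composite of the chains $l_{\inp(B)}$ along the tree. By (\ref{linf}),
\begin{equation}\label{bdry}
\partial l(\N)=\sum_C l(\N\cup\{C\}),
\end{equation}
where $C$ runs over the sets that can be added to $\N$.

Let $E$ be the space of families $t_{ab}=-t_{ba}\in\Sph$, for $a\ne b$ in $S$, and let $\theta=(\theta_{ab}):\OO(k)\to E$. Call $C$ a {\it module\/} of $t$ if $t_{ac}=t_{bc}$ whenever $a,b\in C$ and $c\notin C$, and let $E_C\subset E$ be the locus where this holds. Since $\OO(1)$ is a point, $\theta_*l(\N)$ lies in $E_B$ for every $B\in\N$.

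For $1\le j\le k-1$ put
$$B_j=\{1,\dots,j\},\quad\N_j=\{B_2,\dots,B_j\},\quad V_j=\bigcap_{i\le j}E_{B_i},\quad z_j=\theta_*l(\N_j).$$
For $j\le k-2$ let $D_j$ be the union of the spaces $V_j\cap E_C$ over the sets $C$ that can be added to $\N_j$. Let $D_j'$ be the same union with $C=B_{j+1}$ omitted, so that $D_j=V_{j+1}\cup D_j'$. Put $D_{k-1}=V_{k-1}\cap D'_{k-2}$, or $D_1=\emptyset$ if $k=2$. All these spaces are compact and semialgebraic, so they can be triangulated simultaneously. By (\ref{bdry}), $z_j$ is a relative cycle of $(V_j,D_j)$. We claim that
\begin{equation}\label{overlap}
V_{j+1}\cap D_j'\subset D_{j+1}\qquad(1\le j\le k-2).
\end{equation}

For $j=k-2$ this is the definition. Let $j\le k-3$, and identify $S/B_j$ with $R=\{j,\dots,k\}$, so that $|R|\ge4$. A point of $V_j$ lies in $D_j$ exactly when its restriction to $R$ has a module $C$ with $2\le|C|<|R|$. For a point of $V_{j+1}\cap D_j'$, the pair $\{j,j+1\}$ is one such module and there is another one, $C$. We may identify $S/B_{j+1}$ with $R-b$ for either $b\in\{j,j+1\}$, and $C-b$ is a module of the restriction to $R-b$. So it suffices to choose $b$ with $2\le|C-b|\le|R|-2$.

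If $C$ contains both or neither of $j$ and $j+1$, either choice works. Otherwise take $b\notin C$ if $|C|\le|R|-2$, and $b\in C$ if $|C|=|R|-1$. This proves (\ref{overlap}).

By (\ref{bdry}) and (\ref{overlap}), the composite
$$H_*(V_j,D_j)\stackrel{\partial}{\longrightarrow}H_{*-1}(D_j,D_j')\cong H_{*-1}(V_{j+1},V_{j+1}\cap D_j')\longrightarrow H_{*-1}(V_{j+1},D_{j+1})$$
sends $[z_j]$ to $[z_{j+1}]$. The coordinates $t_{12},\dots,t_{1k}$ identify $V_{k-1}$ with $\Sph^{k-1}$, and by (\ref{comb}) the cycle $z_{k-1}$ represents its fundamental class.

For $k\ge3$, the sets used to define $D_{k-1}$ are $\{k-1,k\}$ and $B_{k-2}\cup\{k\}$. They force $t_{1,k-1}=t_{1k}$ and $t_{1,k-1}=-t_{1k}$ respectively. As $n\ge2$, it follows that $D_{k-1}$ has smaller dimension than $V_{k-1}$. Therefore $[z_{k-1}]\ne0$, and so $[z_1]\ne0$ in $H_{d(k)}(E,D_1)$.

Let $X$ and $X'$ be the supports of $l(\emptyset)$ and of its boundary. Some cohomology class of the polyhedral pair $(E,D_1)$ is nonzero on $z_1$. Its pullback is a nonzero class in the \v Cech group $\check H^{d(k)}(X,X')$. Hence $\dim X\ge d(k)$.
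\end{proof}

We turn to the monoid $M$. We use two classical facts. A nonempty compact Hausdorff semigroup $C$ has an idempotent $e$ such that $eCe$ is a compact topological group \cite{HM}. A contractible compact group is trivial \cite{Ho}.

\begin{lemma}\label{monoid}
Let $M$ be a contractible Hausdorff monoid. If $\bigcap_{a\in M}Ka\ne\emptyset$ for some compact $K\subset M$, then $M$ has an idempotent $e$ with $eMe=\{e\}$.
\end{lemma}

\begin{proof}
Let $z$ lie in the intersection, and let $a\in M$. Choose $x\in K$ with $xa=z$, and then $y\in K$ with $yx=z$. Then $za=yxa=yz$. Thus $zM\subset Kz$, and the closure $C$ of $zM$ is a compact right ideal.

Choose an idempotent $e\in C$ for which $eCe$ is a compact group. Since $eM\subset C$, we have $eMe=eCe$. This group is a retract of $M$, so it is contractible and hence trivial.
\end{proof}

The remaining case is handled by a cup product argument of Lusternik--Schnirelmann type. Karasev \cite{Ka} uses such arguments to prove the covering theorems of Lebesgue and of Knaster, Kuratowski and Mazurkiewicz.

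\begin{proposition}\label{escape}
Suppose $\bigcap_{a\in M}Ka=\emptyset$ for every compact $K\subset M=\OO(1)$. Then $\OO(k)$ has a compact subspace of dimension at least $n(k-1)+1$.
\end{proposition}

\begin{proof}
Put $Z=\Sph^{k-1}$ and $p=\dim Z=(n-1)(k-1)$. The required bound is $p+k$. By (\ref{comb}) there is a map $s:Z\to\OO(k)$ with $hs\simeq\mathrm{id}$. Let $u_i:\OO(k)\to M$ be restriction to the input $i$. Since there is only one nullary operation,
$$u_i\bigl(x\circ(a_1,\dots,a_k)\bigr)=u_i(x)a_i\qquad\mbox{for }a_1,\dots,a_k\in M.$$
Let $K=\bigcup_iu_is(Z)$. By compactness there are $b_1,\dots,b_r\in M$ with $\bigcap_jKb_j=\emptyset$, and necessarily $r\ge2$. Let $\Delta$ be the simplex with vertices $v_1,\dots,v_r$. By (a) there is a map $\beta:\Delta\to M$ with $\beta(v_j)=b_j$. Define
$$f:W=Z\times\Delta^{\times k}\to\OO(k),\qquad f(z,t_1,\dots,t_k)=s(z)\circ(\beta(t_1),\dots,\beta(t_k)).$$
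Then $hf$ is homotopic to the projection onto $Z$. Put $X=f(W)$ and $X_{ij}=X\cap u_i^{-1}(Kb_j)$. The closed set $X_{ij}$ contains the image of the locus $t_i=v_j$, and $\bigcap_jX_{ij}=\emptyset$ for each $i$.

Suppose that $\dim X<p+k$. We use \v Cech cohomology, and let $\omega$ generate $H^p(Z)$. Choose a finite open cover of $X$ whose nerve $\mathcal V$ has dimension less than $p+k$, with canonical map $\kappa:X\to\mathcal V$. We take it so fine that $h^*\omega$ comes from $H^p(\mathcal V)$, and that for every $i$ each member of the cover misses some $X_{ij}$.

For a simplex $\sigma$ of $\mathcal V$ let $U_\sigma$ be the closed star of its barycenter in the second barycentric subdivision. These sets cover $\mathcal V$, and those belonging to distinct simplices of the same dimension are disjoint. Each $\kappa^{-1}(U_\sigma)$ lies in a member of the cover. Define closed sets covering $W$ by
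$$W_0=(\kappa f)^{-1}\bigcup_{\dim\sigma<p}U_\sigma,\qquad W_i=(\kappa f)^{-1}\bigcup_{\dim\sigma=p+i-1}U_\sigma\quad(1\le i\le k).$$
The first union is a regular neighborhood of the $(p-1)$-skeleton. So $\xi_0=f^*h^*\omega$ vanishes on $W_0$, and therefore lifts to $\check H^p(W,W_0)$.

For $i\ge1$ let $\partial_iW$ be the locus $t_i\in\partial\Delta$, and let $\xi_i\in\check H^{r-1}(W,\partial_iW)$ be pulled back from the generator of $H^{r-1}(\Delta,\partial\Delta)$. The set $W_i$ is a finite disjoint union of compact pieces, on each of which $t_i$ avoids some vertex $v_j$. The pair $(\Delta-v_j,\partial\Delta-v_j)$ is acyclic. Hence $\xi_i$ vanishes on $(W_i,W_i\cap\partial_iW)$, and lifts to $\check H^{r-1}(W,W_i\cup\partial_iW)$.

It follows that the product $\xi_0\xi_1\cdots\xi_k\in\check H^*(W,\partial W)$ comes from $\check H^*(W,W)=0$. But by the K\"unneth theorem this product is the top class of the manifold $W$. This contradiction proves the proposition.
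\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}.]
If $M$ has no idempotent $e$ with $eMe=\{e\}$, then Lemma \ref{monoid} and Proposition \ref{escape} give the bound $n(k-1)+1$. Otherwise put
$$\OO_e(j)=\{e\circ x\circ(e,\dots,e)\mid x\in\OO(j)\}.$$
These subspaces are closed under composition and form an operad with unit $e$, in which $\OO_e(1)$ is a point. A path from $e$ to $1$ in $M$ shows that each inclusion $\OO_e(j)\subset\OO(j)$ is an equivariant homotopy equivalence. So $\OO_e$ satisfies (b) and (c), and Proposition \ref{reduced} applies to $\OO_e(k)\subset\OO(k)$.
\end{proof}

\begin{remark}
May's convention on $\OO(0)$ can be relaxed. It suffices that $\OO(0)$ be contractible and that the $M$-orbit of some constant lie in a compact set $C$. In Proposition \ref{escape}, use this constant for the restrictions, and let $K$ consist of all operations obtained from $s(Z)$ by substituting elements of $C$ in all inputs but one. In the other case $\OO_e(0)$ is automatically a point. Indeed, for $a,b\in\OO_e(0)$ and $\mu\in\OO_e(2)$, both $\mu(a,-)$ and $\mu(-,b)$ equal $e$, so $a=\mu(a,b)=b$.

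We have not determined the least dimension for operads with an arbitrary noncompact space of constants, or with no constants at all.
\end{remark}

\end{document}
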